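# A short martingale proof of the invariance principle and CLT for the spiked eigenvalues of Fisher matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Hou, Bai and Li proved an invariance principle and a central limit theorem (CLT) for the spiked eigenvalues of large Fisher matrices. They allow general covariance matrices, unbounded spikes and infinite fourth moments. We obtain both theorems from one martingale. Starting from a deterministic matrix, we insert the observations one at a time and follow the inverse by the Sherman–Morrison formula. The same one-step identity gives the ranks, the locations and the fluctuations of the spiked eigenvalues. No comparison with Gaussian samples, exact separation theorem or local law is needed.

*MSC2020:* Primary 60B20; secondary 60F05, 62H25.
*Keywords:* Fisher matrix, spiked model, invariance principle, martingale.

## 1. Introduction

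Many tests comparing two $p$-dimensional covariance matrices $\Sigma_1$ and $\Sigma_2$ use the Fisher matrix, the ratio of the two sample covariance matrices. In the two-sample spiked model, finitely many eigenvalues of $\Sigma_1\Sigma_2^{-1}$ stand apart from the others. The power of such tests depends on the law of the corresponding sample eigenvalues when $p$ is comparable to the sample sizes.

The one-sample spiked model is due to Johnstone [11]. Bai and Yao [2] proved a CLT for its spiked eigenvalues under a block structure. That restriction was removed by Jiang and Bai [7], through a comparison theorem, and by Zhang, Zheng, Pan and Zhong [19], through a CLT for random quadratic forms.

For two samples, Wang and Yao [17] treated finite-rank perturbations of the identity. The first-order limits in the general model were found in [10], and a growing number of divergent spikes was studied in [18]. The general invariance principle and CLT are Theorems 2.1 and 3.1 of Jiang, Hou, Bai and Li [9]; see also [8]. Their proof takes the eigenvalue limits from [10] and splits a Schur complement into five terms. It compares their sum with its Gaussian counterpart by extending [7], and then evaluates the Gaussian case. We know of no other proof in this generality.

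Here we keep the Schur complement whole and read it off from a corner of an inverse matrix. We join that matrix to a deterministic one by a path along which the inverse is nearly a martingale. The martingale CLT then gives the limit for all populations at once, and invariance can be read from the variance formula. Besides standard moment and martingale results, the only input is that sample covariance matrices have bounded norm [14].

Several ingredients have earlier sources. Adding rank-one terms successively along characteristics goes back to Marchenko and Pastur [13]. The closest form of our interpolation is that of Cheng and Montanari [5], who treat positive definite ridge resolvents and also obtain products of resolvents by differentiating in a parameter. Related martingales give local laws in [15] and in [12], which adapts a method of Henheik and Knowles. Following a real resolvent through rank-one updates is the barrier method of [3, 16, 4]. Differences of Stieltjes transforms were used to exclude stray eigenvalues in [1]. Our contribution is to run the interpolation for an indefinite matrix at a real point, so that it yields the eigenvalue count and the fluctuations together.

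Section 2 states the key proposition and deduces the invariance principle. Section 3 deduces the CLT, and Section 4 gives an application. The proposition is proved in Section 5.

## 2. Invariance principle for generalized spiked Fisher matrices

### 2.1. The model and its distant spikes

Let $X$ and $Y$ be the $p\times n_1$ and $p\times n_2$ matrices of standardized observations, and put $S_1=XX^*/n_1$ and $S_2=YY^*/n_2$. Take a singular value decomposition
$$T=\Sigma_1^{1/2}\Sigma_2^{-1/2}=UD^{1/2}V^*,\qquad D=\operatorname{diag}(D_1,D_2),$$
and split $U=(U_1,U_2)$ and $V=(V_1,V_2)$ accordingly. The block $D_1$ has fixed size $M$. It contains the spikes $\alpha_k$, which have fixed multiplicities $m_k$ and may depend on $p$. Let $j_k$ be the number of eigenvalues of $D$ above $\alpha_k$, and let $H_n$ be the empirical spectral distribution of $D_2$. We study the eigenvalues $l_1\ge\dots\ge l_p$ of $F=T^*S_1TS_2^{-1}$.

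For $\alpha>0$, write $g(t)=\alpha/(\alpha-t)$ and $\langle f\rangle=\int f\,dH_n$. Set
$$b_1=1-c_1\langle 1-g\rangle,\qquad b_2=1-c_2\langle g\rangle,\qquad \psi_n(\alpha)=\alpha b_1/b_2,\qquad c_a=p/n_a .$$
This $\psi_n$ is the centering function of [9]. A sequence $\alpha=\alpha(p)>0$ is *distant* if
$$\liminf_p\ \operatorname{dist}(\alpha,\operatorname{spec}D_2)/\alpha>0\qquad\text{and}\qquad \liminf_p\ \psi_n'(\alpha)>0 .$$

Write $x^{(1)}=X_{11}$, $x^{(2)}=Y_{11}$, $W_1=U_1$ and $W_2=V_1$. Let $w_a$ be the largest modulus of an entry of $W_a$. The index $a$ always ranges over $\{1,2\}$.

**Assumption 1.** $X$ and $Y$ are independent. Each has i.i.d. entries with a fixed law of mean 0 and variance 1. Either everything is real ($q=1$), or the entries are complex with $\mathbb E(x^{(a)})^2=0$ ($q=0$).

**Assumption 2.** The ratios $c_1$ and $c_2$ have limits in $(0,\infty)$ and $(0,1)$, respectively. The matrix $T$ is deterministic, $D_2$ is bounded, and $H_n$ converges weakly.

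**Assumption 3.** $t^4\,\mathbb P(|x^{(a)}|>t)\to0$ as $t\to\infty$.

**Assumption 4.** There are constants $\mu_a$ such that
$$w_a^2\,\big\{\mathbb E\big[|x^{(a)}|^4;\,|x^{(a)}|<\eta_a\sqrt{n_a}\big]-\mu_a\big\}\to0 .$$
Here $\eta_a\to0$ is a truncation sequence, slow enough that $p^2\,\mathbb P(|x^{(a)}|\ge\eta_a\sqrt{n_a})\to0$.

**Assumption 5.** Every spike is distant, and $\sqrt p\,|\alpha_{k'}/\alpha_k-1|\to\infty$ for $k'\ne k$.

These are the hypotheses of [9], with the separation of a spike from the other population eigenvalues made explicit. For a fixed spike so separated, being distant is their condition $\psi'(\alpha_k)>0$, where $\psi=\lim\psi_n$. A spike tending to infinity is always distant.

We write w.h.p. for "with probability tending to one", and $\lesssim$ for an inequality up to a constant, for large $p$. The symbols $\|\cdot\|$, $\|\cdot\|_r$ and $|\cdot|_r$ denote the operator, Schatten and vector $\ell^r$ norms. The number of negative eigenvalues of a Hermitian matrix is $\operatorname{neg}(\cdot)$.

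All the limiting constants are expressed through
$$v=\langle g^2-g\rangle\ge0,\qquad s_a=\frac{c_a}{b_a},\qquad s=s_1+s_2,\qquad \chi=1-vs,\qquad h=\begin{pmatrix}\langle(g-1)^2\rangle&v\\ v&\langle g^2\rangle\end{pmatrix}.$$
We also put $\mathbf s=(s_1,s_2)^{\mathsf T}$.

**Lemma 2.1.** *Let $\alpha$ be distant.*

1. *The numbers $b_1,b_2,\chi$ lie between two positive constants, and $\alpha\psi_n'/\psi_n=\chi$. Every sequence $\alpha e^{o(1)}$ is distant.*
2. *For diagonal $\tau$ with $0\le\tau\le\operatorname{diag}(c_1,c_2)$, we have $(I-\tau h)\mathbf s\ge\chi\,(c_1,c_2)^{\mathsf T}$ entrywise, and $(I-\tau h)^{-1}$ is uniformly bounded.*
3. *The matrix $\Phi=\{\operatorname{diag}(c_1,c_2)^{-1}-h\}^{-1}$ is entrywise at least $\operatorname{diag}(c_1,c_2)$, and its entries sum to $s/\chi$.*

*Proof.* The function $g$ is bounded on $\operatorname{spec}D_2$, and $\alpha\partial_\alpha g=g-g^2$. Hence
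$$\alpha\partial_\alpha b_1=-c_1v,\qquad \alpha\partial_\alpha b_2=c_2v,\qquad b_2^2\psi_n'=b_1b_2-v(c_1b_2+c_2b_1). \tag{2.1}$$
Since $c_1b_2+c_2b_1=c_1+c_2-c_1c_2>0$ and $\psi_n'>0$, both $b_a$ are positive. Also $b_2\psi_n'=\chi b_1$, so $0<\chi\le1$. Therefore $1-c_2\langle g^2\rangle=b_2-c_2v>0$, and Cauchy–Schwarz gives $b_2\ge1-\sqrt{c_2}$. Now $\chi b_1=b_2\psi_n'$ bounds $\chi$ and $b_1$ from below. Replacing $\alpha$ by $\alpha e^{o(1)}$ changes these quantities by $o(1)$. This proves part 1.

From $1-c_ah_{aa}=b_a-c_av$ we get $s_a-c_a(h\mathbf s)_a=\chi c_a$. The entries of $h$ are nonnegative, so this gives the inequality in part 2. Thus $\tau h\mathbf s\le(1-\epsilon)\mathbf s$ for a constant $\epsilon>0$, and the series $\sum_r(\tau h)^r$ converges uniformly. For $\tau=\operatorname{diag}(c_1,c_2)$ we obtain $\Phi=\sum_{r\ge0}(\tau h)^r\tau$ and $\Phi(1,1)^{\mathsf T}=\mathbf s/\chi$. ∎

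### 2.2. The invariance principle

Consider the Hermitian pencil and its $M\times M$ Schur complement,
$$\mathcal P(\lambda)=V^*S_2V-\lambda^{-1}D^{1/2}U^*S_1UD^{1/2},\qquad \mathcal S=\mathcal P_{11}-\mathcal P_{12}\mathcal P_{22}^{-1}\mathcal P_{21}.$$
With $S_{22}=V_2^*S_2V_2$, the Fisher matrix without spikes is $\tilde F=S_{22}^{-1/2}D_2^{1/2}U_2^*S_1U_2D_2^{1/2}S_{22}^{-1/2}$. Put
$$\vartheta=\lambda\operatorname{tr}(\lambda-\tilde F)^{-1}=\operatorname{tr}(S_{22}\mathcal P_{22}^{-1}),$$
$$\Omega_M(\lambda,X,Y)=\sqrt p\,\Big\{\mathcal S-\Big(1-\frac{\vartheta}{n_2}\Big)I+\Big(1-\frac{p-M-\vartheta}{n_1}\Big)\frac{D_1}{\lambda}\Big\}. \tag{2.2}$$
This is the matrix $\Omega_M$ of [9]. Their five terms appear on expanding $\mathcal S$ and using $I+Z^*(\lambda-ZZ^*)^{-1}Z=\lambda(\lambda-Z^*Z)^{-1}$. They evaluate it at $\lambda=\psi_n(\alpha_k)$.

**Theorem 2.1 (Invariance principle).** *Let $(X,Y)$ and $(X',Y')$ satisfy Assumptions 1–5 with the same $T,q,\mu_1,\mu_2$. Let $\lambda=\psi_n(\alpha)$, where $\alpha$ is either a spike or any distant sequence with $\|D_1\|/\alpha$ bounded. If one of $\Omega_M(\lambda,X,Y)$ and $\Omega_M(\lambda,X',Y')$ converges in distribution, then the other converges to the same limit.*

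We first normalize the pencil so that its coefficients are bounded, whatever the sizes of the spikes. Let $J$ consist of the first $M$ columns of $I_p$. Put $\sigma_1=-1$, $\sigma_2=1$ and
$$C_1=D(\alpha+D)^{-1},\quad C_2=I-C_1,\quad B_1=C_1^{1/2}U^*,\quad B_2=C_2^{1/2}V^*,\quad Q_a=J^*C_aJ .$$
Define
$$A=b_2^{-1}C_2^{1/2}\,\mathcal P(\psi_n(\alpha))\,C_2^{1/2}+2JQ_1J^*=\sum_a\frac{\sigma_a}{b_a}B_aS_aB_a^*+2JQ_1J^*,$$
$$A_0=C_2-C_1+2JQ_1J^*=\operatorname{diag}\Big(I_M,\ \frac{\alpha-D_2}{\alpha+D_2}\Big).$$
The added term $2JQ_1J^*$ keeps $A_0^{-1}$ bounded even when $\alpha$ is a spike.

Let $\mathcal V=\mathcal V_p$ be a bounded sequence of quadratic forms on Hermitian matrices $\Theta$, real symmetric if $q=1$. We call a random Hermitian matrix $\Xi$ *asymptotically Gaussian with variance $\mathcal V$* if $\operatorname{tr}\Theta\Xi\Rightarrow\mathcal N(0,\lim\mathcal V(\Theta))$ for all $\Theta$, along every subsequence on which $\mathcal V$ converges. Such a sequence $\Xi$ is tight.

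**Proposition 2.1.** *Let Assumptions 1–4 hold and let $\alpha$ be distant.*

*(a) W.h.p., $A$ is invertible, $\|A^{-1}\|\lesssim1$ and $\operatorname{neg}(A)=\operatorname{neg}(A_0)$.*

*(b) $\operatorname{tr}(b_2^{-1}B_2S_2B_2^*A^{-1})=p\langle g\rangle+O_P(\log^2p)$.*

*(c) The matrix $\Xi(\alpha)=\sqrt p\,(I-J^*A^{-1}J)$ is asymptotically Gaussian with variance*
$$\mathcal V(\Theta)=(1+q)\sum_{a,a'}\Phi_{aa'}\operatorname{tr}(\Theta Q_a\Theta Q_{a'})+\sum_ac_a(\mu_a-2-q)\sum_{i=1}^p(\Lambda_a)_{ii}^2, \tag{2.3}$$
*where $\Lambda_a=W_aQ_a^{1/2}\Theta Q_a^{1/2}W_a^*$.*

The proof is in Section 5. Taking $M=0$, $T=I$ and $\alpha=p$ in (a) gives $A>0$, and hence $S_2>0$, w.h.p. So $F$ and $\tilde F$ are defined w.h.p.

*Proof of Theorem 2.1.* By (c), $J^*A^{-1}J\to I$ in probability. Hence w.h.p. $A_{22}$ is invertible, and its Schur complement $(J^*A^{-1}J)^{-1}$ is positive definite. This complement equals $b_2^{-1}Q_2^{1/2}\mathcal SQ_2^{1/2}+2Q_1$. Since inertia is additive over Schur complements, for every distant $\alpha$ we have w.h.p.
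$$\operatorname{neg}(\mathcal P_{22})=\operatorname{neg}(A_0),\qquad b_2^{-1}Q_2^{1/2}\mathcal SQ_2^{1/2}=Q_2-Q_1+p^{-1/2}\,\Xi+O_P(p^{-1}). \tag{2.4}$$
The matrix $A^{-1}-\operatorname{diag}(0,A_{22}^{-1})=A^{-1}J(J^*A^{-1}J)^{-1}J^*A^{-1}$ has rank $M$ and bounded norm. So (b) gives
$$\vartheta=p\langle g\rangle+O_P(\log^2p). \tag{2.5}$$
The two scalar brackets in (2.2) are therefore $b_2$ and $b_1$, up to $o_P(p^{-1/2})$. Since $b_1Q_2D_1/\lambda=b_2Q_1$, we obtain
$$Q_2^{1/2}\,\Omega_M\,Q_2^{1/2}=b_2\,\Xi+o_P(1),\qquad Q_2^{-1}=I+D_1/\alpha . \tag{2.6}$$

Suppose that $\|D_1\|/\alpha$ is bounded. Every subsequence has a further subsequence on which $b_2$, $Q_2^{-1}$ and $\mathcal V$ converge. Along it, $\Omega_M$ has a Gaussian limit that depends on the entry laws only through $q,\mu_1,\mu_2$. This proves the theorem in this case.

In the remaining case, $(D_1)_{ii}=\alpha$ for some $i$, and $(D_1)_{rr}/\alpha\to\infty$ along a subsequence for some $r$. We show that $\Omega_M$ is then not tight, so neither matrix converges. If it were tight, row $r$ of $\Xi$ would tend to zero by (2.6). Then $\mathcal V(\Theta)\to0$ for $\Theta=\mathbf e_r\mathbf e_r^*$ and for $\Theta=\mathbf e_r\mathbf e_i^*+\mathbf e_i\mathbf e_r^*$. Assumption 4 forces $\mu_a\ge1$ or $w_a\to0$, so Lemma 2.1(3) gives
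$$\mathcal V(\Theta)\ge c_1\sum_{i'\ne i''}|(\Lambda_1)_{i'i''}|^2-o(1).$$
Let $u_i,u_r$ be the corresponding columns of $U$. As $(Q_1)_{ii}=1/2$ and $(Q_1)_{rr}\to1$, both $u_ru_r^*$ and $u_ru_i^*+u_iu_r^*$ would be within $o(1)$ of diagonal matrices. This is impossible, because their commutator has norm 1. ∎

Let $[\,\cdot\,]_{kk}$ denote the $m_k\times m_k$ block belonging to $\alpha_k$. At $\alpha=\alpha_k$, put
$$\theta_k=b_2^2s/\chi,\qquad \phi_k=b_2/\chi . \tag{2.7}$$

**Corollary 2.1.** *Under Assumptions 1–5, $[\Omega_M(\psi_n(\alpha_k),X,Y)]_{kk}$ is asymptotically Gaussian with variance*
$$(1+q)\,\theta_k\operatorname{tr}\Theta^2+b_2^2\sum_ac_a(\mu_a-2-q)\sum_i(W_a\Theta W_a^*)_{ii}^2, \tag{2.8}$$
*for $\Theta$ supported on that block. If $\mu_1=\mu_2=2+q$, then $\theta_k^{-1/2}[\Omega_M]_{kk}$ converges in law to the GOE ($q=1$) or GUE ($q=0$) with off-diagonal variance 1.*

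*Proof.* On this block $Q_1=Q_2=I/2$. Apply (2.3), (2.6) and Lemma 2.1(3). ∎

**Remark 2.1.** If $w_a\to0$, one may take $\mu_a=2+q$ in Assumption 4. Otherwise the second term of (2.8) cannot in general be dropped, so the GOE/GUE statement in [9, Corollary 2.1] must be read with $\mu_a=2+q$. When the fourth moments are finite, Assumption 4 holds for all $U,V$ with $\mu_a=\mathbb E|x^{(a)}|^4$. In that case (2.8) gives the fourth-moment correction of [9, Remark 2.1].

## 3. CLT for the spiked eigenvalues

Let
$$\gamma_k=\Big(\sqrt p\,\Big\{\frac{l_{j_k+r}}{\psi_n(\alpha_k)}-1\Big\}\Big)_{r=1}^{m_k}.$$

**Theorem 3.1.** *Under Assumptions 1–5, $\gamma_k$ differs by $o_P(1)$ from the vector of decreasingly ordered eigenvalues of*
$$-[\Omega_M(\psi_n(\alpha_k),X,Y)]_{kk}/\phi_k .$$
*Consequently, when $\phi_k$ and (2.8) converge, $\gamma_k$ converges weakly to the eigenvalues of $-\Omega^{(k)}/\lim\phi_k$, where $\Omega^{(k)}$ is the Gaussian limit in Corollary 2.1.*

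*Proof.* We first show that $f(\omega)=\Xi(\alpha_ke^\omega)$ is almost constant on the scale $p^{-1/2}$. For $|\omega|\le p^{-1/4}$, the quantities $C_a^{1/2}$ and $1/b_a$ have bounded first and second derivatives in $\omega$. Also $\|S_a\|\lesssim1$ w.h.p. (Section 5.1). By Proposition 2.1(a) at $\omega=0$, it follows that w.h.p. $A^{-1}$ is bounded on the whole interval, and $\|f''\|\lesssim\sqrt p$ there. By (c), $f(0)$ and $f(p^{-1/4})$ are $O_P(1)$. Taylor's formula gives $f'(0)=O_P(p^{1/4})$, and then
$$f(\omega)=f(0)+o_P(1)\qquad\text{for }\omega=O(p^{-1/2}). \tag{3.1}$$

Next we count eigenvalues. Fix $t\in\mathbb R$ and put $\lambda=\psi_n(\alpha_k)(1+t/\sqrt p)$. By Lemma 2.1(1), $\lambda=\psi_n(\alpha)$ for a distant $\alpha=\alpha_ke^\omega$ with $\sqrt p\,\omega=t/\chi+o(1)$. Sylvester's law of inertia gives
$$\#\{j:l_j>\lambda\}=\operatorname{neg}(\mathcal P(\lambda))=\operatorname{neg}(\mathcal P_{22})+\operatorname{neg}(\mathcal S).$$
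By (2.4), the first term is w.h.p. the number of eigenvalues of $D_2$ above $\alpha_k$. By (2.4) and (3.1), $\mathcal S$ is congruent to
$$\sqrt p\;\frac{\alpha-D_1}{\alpha+D_1}+\Xi(\alpha_k)+o_P(1).$$
The diagonal matrix here equals $t/(2\chi)+o(1)$ on block $k$. It tends to $-\infty$ on the blocks of larger spikes and to $+\infty$ on those of smaller spikes. Eliminating these other blocks by a Schur complement changes block $k$ by $o_P(1)$. Thus w.h.p.
$$\#\{j:l_j>\lambda\}=j_k+\operatorname{neg}\big(tI+2\chi[\Xi]_{kk}+o_P(1)\big).$$
So the $r$th coordinate of $\gamma_k$ exceeds $t$ exactly when the $r$th largest eigenvalue of $-2\chi[\Xi]_{kk}+o_P(1)$ does. Apply this on an arbitrarily long and fine finite grid of values of $t$. Since $\Xi$ is tight, $\gamma_k$ is within $o_P(1)$ of the eigenvalues of $-2\chi[\Xi]_{kk}$. By (2.6), this matrix is $-[\Omega_M]_{kk}/\phi_k+o_P(1)$. ∎

**Remark 3.1.** The limits of the constants (2.7) are those of [9]. In this remark all quantities denote their limits. Let $m$ be the Stieltjes transform of the limiting spectral distribution of $\tilde F$, and let $\underline m=c_1m-(1-c_1)/\lambda$.

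For $\alpha$ near a fixed spike, $(I-\tilde F/\lambda)^{-1}=S_{22}^{1/2}\mathcal P_{22}^{-1}S_{22}^{1/2}$ is bounded w.h.p. So (2.5) gives $\lambda m(\lambda)=-\langle g\rangle$ at $\lambda=\psi(\alpha)$. Hence $b_2=1+c_2\lambda m$ and $b_1=-\lambda\underline m$. With primes denoting $d/d\lambda$, the definitions in [9] become
$$\phi_k=(\lambda b_2)'-\alpha b_1',\qquad \theta_k=c_2(\lambda b_2)'-c_1\alpha^2(b_1/\lambda)'+2c_1\alpha b_2' .$$
By (2.1), $\lambda b_a'=\sigma_ac_av/\chi$. Also $\alpha/\lambda=b_2/b_1$. Substitution gives $\phi_k=b_2(1+vs/\chi)$ and $\theta_k=b_2^2s(1+vs/\chi)$, which is (2.7). For a divergent spike, both sets of formulas give $\phi_k=1-c_2$ and $\theta_k=c_1(1-c_2)^2+c_2(1-c_2)$.

## 4. An application

The closed form (2.7) makes the power of the largest root test explicit. Suppose the data are real with $\mu_1=\mu_2=3$, and the largest eigenvalue $\alpha_1$ of $D$ is a simple spike. Since $\theta_1/\phi_1^2=\chi s$, Theorem 3.1 gives, for any critical values $r_p$,
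$$\mathbb P(l_1>r_p)=\mathbb P\Big\{\mathcal N(0,1)<\sqrt{\frac p{2\chi s}}\Big(1-\frac{r_p}{\psi_n(\alpha_1)}\Big)\Big\}+o(1).$$
For $D_2=I$, one inserts $b_1=1+c_1/(\alpha_1-1)$, $b_2=1-c_2\alpha_1/(\alpha_1-1)$ and $v=\alpha_1/(\alpha_1-1)^2$.

## 5. Proof of Proposition 2.1

### 5.1. Truncation and standard facts

We truncate without changing the first two moments. Let $x=x^{(a)}$ and $\ell=\eta_a\sqrt{n_a}$. By Assumption 3 and the choice of $\eta_a$,
$$\pi:=p^{-1}\mathbb E[|x|^2;|x|\ge\ell]+p^{-3}=o(p^{-2}).$$
Let $\mathcal B$ be the union of $\{|x|\ge\ell\}$ and an independent event of probability $\pi$. Then $\pi\le\mathbb P(\mathcal B)=o(p^{-2})$ and $\mathbb E[|x|^2\mid\mathcal B]\le p+1$. On $\mathcal B$, replace $x$ by an independent Gaussian variable with the mean and covariance of $x$ given $\mathcal B$, viewing $\mathbb C$ as $\mathbb R^2$.

Do this independently for all entries. W.h.p. neither $X$ nor $Y$ changes, so we may work with the new entries. They have the same first two moments, and $\mathcal B$ contributes $o(p^{r/2-2})$ to their $r$th absolute moment. Integrating the tail in Assumption 3 gives
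$$\mathbb E|x|^3\lesssim1,\qquad \mathbb E|x|^4\lesssim\log p,\qquad \mathbb E|x|^r=o(p^{r/2-2})\quad(r>4). \tag{5.1}$$
Assumption 4 gives
$$w_a^2\,(\mathbb E|x|^4-\mu_a)\to0,\qquad \lim_{t\to\infty}\limsup_p\ w_a^2\,\mathbb E[|x|^4;|x|>t]=0 . \tag{5.2}$$
The second limit is clear if the original fourth moment is finite. If it is infinite, then $\mathbb E|x|^4\to\infty$, and the first limit forces $w_a^2\,\mathbb E|x|^4\to0$.

For a column $\mathbf x$ and a deterministic matrix $L$, let $\xi(L)=\mathbf x^*L\mathbf x-\operatorname{tr}L$. Direct expansion gives
$$\mathbb E\,\xi(L)\xi(L')=\operatorname{tr}LL'+q\operatorname{tr}L^{\mathsf T}L'+(\mathbb E|x|^4-2-q)\sum_iL_{ii}L'_{ii}. \tag{5.3}$$
In particular, $\mathbb E|\xi(L)|^2\lesssim\|L\|_2^2\log p$. Besides Doob's inequality, we quote four facts.

- **Quadratic forms** [1, Lemma 2.7]. We have $\mathbb E|\xi(L)|^4\lesssim(\mathbb E|x|^4)^2\|L\|_2^4+\mathbb E|x|^8\,\|L\|_4^4$.
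- **Rosenthal's inequality** [6, Chapter 2]. For martingale differences $Z_j$ and $r\ge2$,
$$\mathbb E\max_j|Z_1+\dots+Z_j|^r\lesssim\mathbb E\Big(\sum_j\mathbb E_{j-1}|Z_j|^2\Big)^{r/2}+\sum_j\mathbb E|Z_j|^r .$$
- **Martingale CLT** [6, Corollary 3.1]. Suppose a real martingale difference array satisfies, in probability, $\sum_j\mathbb E_{j-1}Z_j^2\to\varsigma^2$ for a constant $\varsigma^2$, and $\sum_j\mathbb E_{j-1}[Z_j^2;|Z_j|>\epsilon]\to0$ for all $\epsilon>0$. Then $\sum_jZ_j\Rightarrow\mathcal N(0,\varsigma^2)$.
- **Norm bound** [14]. For real entries satisfying Assumptions 1–3, $\|S_a\|-(1+\sqrt{c_a})^2\to0$ in probability. Treating real and imaginary parts separately, we get $\|S_a\|\lesssim1$ w.h.p. in both cases.

### 5.2. The interpolation

List the columns of $Y$ and then those of $X$ as $\mathbf x_1,\dots,\mathbf x_N$, where $N=n_1+n_2$. Step $j$ has type $a=2$ if $j\le n_2$, and type $a=1$ otherwise. Let $\mathbb E_j$ denote expectation given the first $j$ columns, and let $\xi_j$ be the centered quadratic form in $\mathbf x_j$.

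For a small deterministic $z\in\mathbb R^2$, define
$$A_0(z)=A_0+z_1C_1+z_2C_2,\qquad A_j(z)=A_{j-1}(z)+\frac1{n_a}B_a\Big(\frac{\sigma_a}{b_a}\mathbf x_j\mathbf x_j^*-\beta_a(z)I\Big)B_a^*,$$
where $G_j(z)=A_j(z)^{-1}$ and
$$1/\beta_a(z)=\sigma_a+n_a^{-1}\operatorname{tr}C_a\{G_0(z)-G_0(0)\}.$$
Then $A_N(0)=A$. The parameter $z$ serves only to take derivatives. We keep it in a fixed ball on which $G_0(z)$ is bounded and $1/2\le\sigma_a\beta_a(z)\le2$.

Outside the first $M$ coordinates, $C_1G_0(0)=g(D_2)-I$ and $C_2G_0(0)=g(D_2)$. The definition of $b_a$ therefore gives
$$\sigma_ab_a+n_a^{-1}\operatorname{tr}C_aG_0(z)=1/\beta_a(z)+O(1/p). \tag{5.4}$$
This identity will cancel the drift of $G_j$.

The dependence on $z$ is deterministic. If $N_a(j)$ of the first $j$ steps have type $a$, then
$$A_j(z)-A_j(0)=\sum_a\zeta_{j,a}(z)C_a,\qquad \zeta_{j,a}(z)=z_a-\frac{N_a(j)}{n_a}\{\beta_a(z)-\sigma_a\}.$$
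The derivatives of $\zeta_j$ of each order are uniformly bounded. Its Jacobian is
$$\partial\zeta_j/\partial z=I-\tau_jh+O(|z|_2+1/p),\qquad \tau_j=\operatorname{diag}\big(c_aN_a(j)/n_a\big)_{a=1,2}. \tag{5.5}$$
By Lemma 2.1(2) and $C_1+C_2=I$, there are constants $\delta,\epsilon_0>0$ such that
$$\Gamma_j(\omega):=\frac d{d\omega}A_j(\omega\mathbf s)\ge\epsilon_0I\qquad(|\omega|\le2\delta,\ 0\le j\le N). \tag{5.6}$$

### 5.3. One step

Fix $z$, which may depend on $p$, and put $d_j=\sum_a|\operatorname{tr}C_a(G_j-G_0)|$.

**Lemma 5.1.** *Fix $K>0$. W.h.p. the following holds for all $1\le j\le N$. If $A_{j'}$ is invertible and $\operatorname{tr}G_{j'}^4\le Kp$ for every $j'<j$, then $A_j$ is invertible and*
$$\operatorname{neg}(A_j)=\operatorname{neg}(A_0),\qquad d_j\le\log^2p,\qquad \|G_j\|\le3(Kp)^{1/4}.$$

*Proof.* Constants in this proof may depend on $K$. Let $\kappa$ be the first $j$ at which $A_j$ is singular, or $\operatorname{tr}G_j^4>Kp$, or $d_j>\log^2p$. Put $\kappa=N$ if there is none. Consider a step $j\le\kappa$. Drop its type from $n_a,\sigma_a,b_a,\beta_a,B_a,C_a$, and write
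$$G=G_{j-1},\qquad \tilde G=(A_{j-1}-\beta C/n)^{-1}=G+\beta\,\tilde GCG/n .$$
Since $\|G\|/n\to0$, this deterministic half of the step preserves the inertia, and $\|\tilde G\|_r\le2\|G\|_r$ in every Schatten norm. By Hölder's inequality, $\|G\|_r^r\lesssim p$ for $1\le r\le4$. Hence $\|\tilde G-G\|_1\lesssim1$.

For the rank-one half, define $\varepsilon_j$ by
$$\sigma b+n^{-1}\mathbf x_j^*B^*\tilde GB\mathbf x_j=1/\beta+\varepsilon_j .$$
Its centered part is $\xi_j(B^*\tilde GB)/n$. By (5.4), (5.1) and the bounds on quadratic forms,
$$|\mathbb E_{j-1}\varepsilon_j|\lesssim\frac{d_{j-1}+1}p,\qquad \mathbb E_{j-1}\varepsilon_j^2\lesssim\frac{\log p}p,\qquad \mathbb E_{j-1}\varepsilon_j^4=o(1/p), \tag{5.7}$$
where the last bound is deterministic and uniform in $j$. So w.h.p. $|\varepsilon_j|\le1/4$ for all $j\le\kappa$.

On this event, adding the rank-one term multiplies the determinant by $\sigma b^{-1}(1/\beta+\varepsilon_j)>0$. The determinant is affine in the coefficient of that term. Hence no eigenvalue reaches zero while the term is added, and $A_j$ is invertible with unchanged inertia.

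Put $\hat\varepsilon_j=\mathbf 1_{\{|\varepsilon_j|\le1/4\}}\,\beta^2\varepsilon_j/(1+\beta\varepsilon_j)$. Then $(1/\beta+\varepsilon_j)^{-1}=\beta-\hat\varepsilon_j$ when $|\varepsilon_j|\le1/4$, and always
$$|\hat\varepsilon_j|\lesssim\min(1,|\varepsilon_j|),\qquad |\hat\varepsilon_j-\beta^2\varepsilon_j|\lesssim\varepsilon_j^2 . \tag{5.8}$$
When $|\varepsilon_j|\le1/4$, the Sherman–Morrison formula shows that $G_j-G_{j-1}$ equals
$$\Delta_j:=\frac1n\,\tilde GB\big\{\beta I-(\beta-\hat\varepsilon_j)\mathbf x_j\mathbf x_j^*\big\}B^*\tilde G-\frac{\beta^2}{n^2}\,\tilde GC\tilde GCG . \tag{5.9}$$
We define $\Delta_j$ by (5.9) for all $j\le\kappa$, and put $\Delta_j=0$ afterwards. Let $P$ be a matrix determined by the first $j-1$ columns, and set $L=B^*\tilde GP\tilde GB$. Then
$$\operatorname{tr}P\Delta_j=\frac1n\big\{-\beta\,\xi_j(L)+\hat\varepsilon_j\operatorname{tr}L+\hat\varepsilon_j\,\xi_j(L)\big\}-\frac{\beta^2}{n^2}\operatorname{tr}(P\tilde GC\tilde GCG). \tag{5.10}$$

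If $\|P\|\le1$, then $|\operatorname{tr}L|\lesssim p$ and $\|L\|_2^2\lesssim p$, and the last term is $O(1/p)$. By (5.7), (5.8) and Cauchy–Schwarz,
$$|\mathbb E_{j-1}\operatorname{tr}P\Delta_j|\lesssim\frac{d_{j-1}+\log p}p,\qquad \mathbb E_{j-1}|\operatorname{tr}P\Delta_j|^2\lesssim\frac{\log p}p . \tag{5.11}$$
Take $P=C_1$ and $P=C_2$, and apply Doob's inequality to the martingale parts. Uniformly in $j\le\kappa$,
$$d_j\le O_P(\log p)+O(1/p)\sum_{j'<j}d_{j'} .$$
Gronwall's lemma gives $\max_{j\le\kappa}d_j=O_P(\log p)$. So w.h.p. only the condition on $\operatorname{tr}G_j^4$ can stop the process.

Finally, $G_j-\tilde G$ is Hermitian of rank at most one. Its norm is therefore $|\operatorname{tr}(G_j-\tilde G)|\le d_j+d_{j-1}+O(1)$, which gives the bound on $\|G_j\|$. ∎

### 5.4. The spectral gap: parts (a) and (b)

Lemma 5.1 controls traces of $G_j$ as long as $\operatorname{tr}G_j^4$ is of order $p$. A third difference in $z$ now recovers $\operatorname{tr}G_j^4$ from those traces.

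**Lemma 5.2.** *There are constants $\delta_1,K_1>0$ such that w.h.p., for all $j\le N$ and $|z|_2\le\delta_1$, we have $\|G_j(z)\|\le K_1$ and $\operatorname{neg}(A_j(z))=\operatorname{neg}(A_0)$.*

*Proof.* Write $G_j(\omega)$ for $G_j(\omega\mathbf s)$. Let $\omega_0=\pm\delta$ and $\omega_r=\omega_0+rp^{-3/10}$ for $r=1,2,3$. Let $K\ge\|G_0(\omega_0)\|^4$ be a constant, chosen below. Work on the event that Lemma 5.1 holds at these four points with constant $2K$. We prove by induction on $j$ that $\operatorname{tr}G_j(\omega_0)^4\le Kp$.

Note first that if $\|G_j(\omega_0)\|=O(p^{1/4})$, then $G_j(\omega)=(I+o(1))G_j(\omega_0)$ on $[\omega_0,\omega_3]$. In that case $\operatorname{tr}G_j(\omega)^4$ varies there by a factor $1+o(1)$.

Suppose the claim holds before time $j$. By this observation, Lemma 5.1 applies at time $j$ at all four points, and $G_j(\omega)$ exists on $[\omega_0,\omega_3]$. The matrix $\Gamma_j(\omega_0)$ is a combination of $C_1$ and $C_2$ with bounded coefficients. So the real function
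$$f(\omega)=\operatorname{tr}\Gamma_j(\omega_0)\{G_j(\omega)-G_0(\omega)\}$$
is $O(\log^2p)$ at the four points. By the mean value theorem for third differences, some $\omega\in[\omega_0,\omega_3]$ satisfies
$$|f'''(\omega)|\lesssim p^{9/10}\log^2p=o(p).$$

At this point write $G=G_j(\omega)$, $\Gamma=\Gamma_j(\omega)$ and $y=p^{-1}\operatorname{tr}G^4$. Since $G'=-G\Gamma G$ and $\|\Gamma-\Gamma_j(\omega_0)\|=o(1)$,
$$f'''(\omega)=-6\operatorname{tr}(\Gamma G)^4+o(py)+O\big(\|G\|_3^3+\|G\|_2^2+p\big).$$
By (5.6), $\operatorname{tr}(\Gamma G)^4=\|\Gamma^{1/2}G\Gamma^{1/2}\|_4^4\ge\epsilon_0^4\,py$. Hölder's inequality now gives
$$y\lesssim y^{3/4}+y^{1/2}+1,$$
with a constant independent of $K$. Thus $y\le K_0$ for a constant $K_0$ independent of $K$. Choosing $K\ge2K_0$ closes the induction.

It follows that w.h.p. $\operatorname{neg}(A_j(\pm\delta\mathbf s))=\operatorname{neg}(A_0)$ for all $j$. By (5.6),
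$$A_j(-\delta\mathbf s)\le A_j(0)-\epsilon_0\delta I\le A_j(0)+\epsilon_0\delta I\le A_j(\delta\mathbf s).$$
The two middle matrices therefore also have $\operatorname{neg}(A_0)$ negative eigenvalues. So $A_j(0)$ has no eigenvalue in $(-\epsilon_0\delta,\epsilon_0\delta)$. Since $\|A_j(z)-A_j(0)\|\lesssim|z|_2$, the lemma follows. ∎

Part (a) is the case $j=N$, $z=0$.

From now on take $|z|_2\le\delta_1$ and $K=K_1^4$, and stop also when $\|G_j\|>K_1$. Stopping earlier does not affect the one-step estimates. By Lemmas 5.1 and 5.2, w.h.p. $\kappa=N$ and $G_j-G_0=\Delta_1+\dots+\Delta_j$ for all $j$.

For (b), take $z=0$ and $P=b_2^{-1}B_2S_2B_2^*=A_{n_2}+C_2-A_0$. This matrix is known at time $n_2$ and has norm $O_P(1)$. Sum (5.11) over $j>n_2$ with test matrix $P/(1+\|P\|)$, and over $j\le n_2$ with the bounded test matrix $C_2-A_0$. Up to errors $O_P(\log^2p)$, this gives
$$\operatorname{tr}PG_N\approx\operatorname{tr}PG_{n_2}=p+\operatorname{tr}(C_2-A_0)G_{n_2}\approx\operatorname{tr}C_2G_0\approx p\langle g\rangle ,$$
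which is (b).

### 5.5. Gaussian fluctuations: part (c)

One further estimate determines both terms of the variance.

**Lemma 5.3.** *For a deterministic $p\times p$ matrix $Z$ with $\|Z\|\le1$ and a deterministic unit vector $u$,*
$$\max_j\big|Z\{G_j(z)-G_0(z)\}u\big|_4=O_P(p^{-1/12}).$$

*Proof.* Each coordinate of $Z\Delta_ju$ has the form $\operatorname{tr}P\Delta_j$ with $\|P\|_1\le1$. In (5.10) we then have $\|L\|_1\lesssim1$, and the last term is $O(p^{-2})$. So the coordinate has conditional mean $O(p^{-3/2}\log p)$ and conditional second moment $O(p^{-2}\log p)$.

By (5.9), $|Z\Delta_ju|_2\lesssim p^{-1}(1+|\mathbf x_j|_2\,|\mathbf x_j^*\mathbf y|)$, where $\mathbf y=B^*\tilde Gu$ has bounded length. Rosenthal's inequality and (5.1) give $\mathbb E|\mathbf x_j|_2^{12}\lesssim p^6$ and $\mathbb E_{j-1}|\mathbf x_j^*\mathbf y|^6\lesssim p$. By Hölder's inequality, $\mathbb E|Z\Delta_ju|_2^4\lesssim p^{-4/3}$.

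Apply Rosenthal's inequality to the martingale part of each coordinate, and sum over the coordinates:
$$\mathbb E\max_j|Z(\Delta_1+\dots+\Delta_j)u|_4^4\lesssim p\cdot p^{-2}\log^4p+\sum_j\mathbb E|Z\Delta_ju|_2^4\lesssim p^{-1/3}.\qquad∎$$

*Products of two inverses.* Take $z=p^{-1/24}\mathbf e_{a'}$. By (5.5), Lemma 5.2 and the resolvent identity, w.h.p.
$$p^{1/24}J^*\{G_j(0)-G_j(z)\}J=\sum_a(I-\tau_jh)_{aa'}\,J^*G_j(0)C_aG_j(0)J+O(p^{-1/24}).$$
By Lemma 5.3, the left side stays within $o_P(1)$ of its value at $j=0$. That value is $Q_{a'}+o(1)$, because $G_0(0)J=J$. From here on $z=0$. With $R_j=(I-\tau_jh)^{-1}$, we have shown that uniformly in $j$,
$$J^*G_jC_aG_jJ=\sum_{a'}(R_j)_{a'a}\,Q_{a'}+o_P(1). \tag{5.12}$$

*Uniform integrability.* Stop also when a column of $B_1^*(G_j-G_0)J$ or $B_2^*(G_j-G_0)J$ has $\ell^4$ norm above $p^{-1/13}$. By Lemma 5.3, we still have $\kappa=N$ w.h.p. Use (5.10) with $P=J\Theta J^*$, so that
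$$L=L_j=\rho_j\Theta\rho_j^*,\qquad \rho_j=B_a^*\tilde GJ .$$
Abbreviate $\xi_j=\xi_j(L_j)$. For $j\le\kappa$, each column $\mathbf y$ of $\rho_j$ has bounded length. It lies within $O(p^{-1/13})$ in $\ell^4$ of the corresponding column of $B_a^*J=W_aQ_a^{1/2}$. Hence $|\mathbf y|_4^4\lesssim w_a^2+p^{-4/13}$.

Split $\mathbf x_j=\mathbf x'+\mathbf x''$ entrywise into its centered parts below and above a level $t$. For fixed $t$, the eighth moment of $\mathbf y^*\mathbf x'$ is bounded. On the other hand,
$$\mathbb E_{j-1}|\mathbf y^*\mathbf x''|^4\lesssim|\mathbf y|_4^4\,\mathbb E[|x|^4;|x|>t]+\big(\mathbb E[|x|^2;|x|>t]\big)^2 .$$
By (5.1) and (5.2), this tends to zero as $p\to\infty$ and then $t\to\infty$. Since $\xi_j^2\lesssim1+\sum_{\mathbf y}|\mathbf y^*\mathbf x_j|^4$, there are deterministic numbers $\epsilon(t,p)$ such that, for $j\le\kappa$,
$$\mathbb E_{j-1}[\xi_j^2;|\xi_j|>t]\le\epsilon(t,p),\qquad \lim_{t\to\infty}\limsup_p\epsilon(t,p)=0 . \tag{5.13}$$
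In particular, $\mathbb E_{j-1}\xi_j^2\lesssim1$.

*The remainder.* Put $r_j=\hat\varepsilon_j(\operatorname{tr}L_j+\xi_j)$. By (5.7), (5.8) and (5.13), $\mathbb E_{j-1}r_j^2=o(1)$. Since $\|\tilde G\|\lesssim1$ and $\|L_j\|_1\lesssim1$, formula (5.3) gives $\mathbb E_{j-1}\varepsilon_j\xi_j=O(p^{-1}\log p)$. Therefore
$$|\mathbb E_{j-1}r_j|\lesssim|\mathbb E_{j-1}\hat\varepsilon_j|+|\mathbb E_{j-1}\varepsilon_j\xi_j|+\big(\mathbb E_{j-1}\varepsilon_j^4\;\mathbb E_{j-1}\xi_j^2\big)^{1/2}=o(p^{-1/2}).$$
So the drift and the martingale part of $\sum_{j\le\kappa}\sqrt p\,r_j/n_a$ are both $o_P(1)$. The last term of (5.10) is $O(p^{-2})$, and $\beta_a(0)=\sigma_a$. Summing (5.10) gives
$$\operatorname{tr}\Theta\Xi=\sum_{j\le\kappa}\frac{\sigma_a\sqrt p}{n_a}\,\xi_j+o_P(1),$$
where $a$ is the type of step $j$. This martingale satisfies the Lindeberg condition by (5.13).

*The variance.* By (5.3), its total conditional variance is
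$$\sum_{j\le\kappa}\frac p{n_a^2}\Big\{(1+q)\operatorname{tr}(\Theta\rho_j^*\rho_j)^2+(\mathbb E|x^{(a)}|^4-2-q)\sum_i(L_j)_{ii}^2\Big\}. \tag{5.14}$$
The $\ell^4$ bound on the columns of $\rho_j$ and Hölder's inequality give
$$\sum_i(L_j)_{ii}^2=\sum_i(\Lambda_a)_{ii}^2+O(p^{-1/13}),\qquad \sum_i(\Lambda_a)_{ii}^2\lesssim w_a^2 .$$
By (5.1) and (5.2), the second part of (5.14) is thus the second term of (2.3), up to $o_P(1)$.

For the first part, note that $\rho_j^*\rho_j=J^*G_{j-1}C_aG_{j-1}J+O(1/p)$ and $R_j-R_{j-1}=O(1/p)$. Also $\tau_j-\tau_{j-1}=pn_a^{-2}\mathbf e_a\mathbf e_a^{\mathsf T}$. By (5.12), the first part equals
$$(1+q)\sum_{a,a'}\Big[\sum_{j=1}^NR_j(\tau_j-\tau_{j-1})R_{j-1}^{\mathsf T}\Big]_{aa'}\operatorname{tr}(\Theta Q_a\Theta Q_{a'})+o_P(1).$$
The inner sum telescopes. Indeed, $R_j\tau_j=\tau_jR_j^{\mathsf T}$, and
$$\tau_j-\tau_{j-1}=\tau_j(I-h\tau_{j-1})-(I-\tau_jh)\tau_{j-1}.$$
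So its $j$th term is $R_j\tau_j-R_{j-1}\tau_{j-1}$, and the sum is $R_N\tau_N=\Phi$.

Hence (5.14) equals $\mathcal V(\Theta)+o_P(1)$. The martingale CLT gives (c), which completes the proof of Proposition 2.1. ∎
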